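\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\spse}{\mathbf{SpSe}}
\newcommand{\fcpx}{\mathbf{FC}}
\newcommand{\Def}{\mathbf{Def}}
\newcommand{\bgmod}{\mathrm{bgMod}}
\newcommand{\bc}[1]{#1\text{-}\mathrm{bC}}
\newcommand{\sh}[1]{\langle #1\rangle}
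\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dec}{Dec}

\title{Filtered complexes as deformations of spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any commutative ring, we prove that complete filtered complexes are exactly the flat one-parameter deformations of spectral sequences, the special fibre being the entire spectral sequence. This yields a complete obstruction theory for realizing spectral sequences and their morphisms by filtered complexes. A single natural class detects the direct summands of realizable spectral sequences. We also identify the $\infty$-category of spectral sequences of Livernet and Whitehouse, and determine the image of the comparison functor from filtered complexes in terms of the obstructions. Over $\ZZ[x,y,z]$, realizability is undecidable.
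\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Most spectral sequences met in practice come from filtered complexes. One would like to know which spectral sequences arise in this way, in how many ways they do so, and which morphisms between them are induced by filtered maps. In this paper we answer these questions over an arbitrary commutative ring $R$, both up to isomorphism and up to homotopy.

The homotopical setting is due to Livernet and Whitehouse. They showed in~\cite{LW22} that, for each $r\geq 0$, the category $\spse$ of spectral sequences is an almost Brown category whose weak equivalences are the $E_r$-quasi-isomorphisms. They also showed that the spectral sequence functor $E$ is left exact for the structure on filtered complexes given in~\cite{CELW20}. In~\cite{LW24} they embedded $\spse$ in the category of modules over a category $\D$ of discs, and obtained a model for an $\infty$-category of spectral sequences. These results construct a homotopy theory, but do not identify it or determine the image of $E$. As for realizability, Bendiffalah~\cite{Ben} gave an example of a spectral sequence which comes from no exact couple. Chain models for Cartan--Eilenberg systems, which carry more data than spectral sequences, are studied in~\cite{CV}.

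Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:modules} sets up $\Ext$ groups between spectral sequences.

The main result is in Section~\ref{sec:def}. The classical Rees construction presents a filtered complex as a deformation of the page $E_0$. We show that there is a different deformation, whose special fibre consists of all the pages at once. The category $\D$ has a flat deformation $\Z$ with parameter $\tau$, and Theorem~\ref{T:main} gives an equivalence of categories
\[
\{\text{complete filtered complexes}\}\ \simeq\ \{\text{flat deformations of spectral sequences}\}
\]
under which $E$ becomes reduction modulo $\tau$. Write $A\sh k$ for the spectral sequence $A$ with filtration degrees raised by $k$. It follows that the realizations of $A$ are built in stages $k=1,2,\ldots$, with obstructions in $\Ext^2(A,A\sh k)$ and with choices parametrized by $\Ext^1(A,A\sh k)$; see Theorem~\ref{T:obs}. No boundedness or convergence hypothesis is needed. The first obstruction $\kappa(A)$ is natural in $A$, and Theorem~\ref{T:summand} says that it vanishes if and only if $A$ is a direct summand of a realizable spectral sequence. Morphisms are treated in Theorem~\ref{T:mor}. Once the deformation is in place, the arguments follow the usual pattern for lifting modules~\cite{Illusie, ADS}. The statement about summands is modelled on theorems of Auslander, Ding and Solberg~\cite{ADS} and of Benson, Krause and Schwede~\cite{BKS}.

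In Section~\ref{sec:infty} we identify the homotopy theory of~\cite{LW22, LW24}. Theorem~\ref{T:infty} is an equivalence of $\infty$-categories
\[
\spse[\Ee_r^{-1}]\ \simeq\ \mathbf{D}(R)^{\ZZ}\times_{\bgmod}\spse_{\geq r+1},
\]
where $\mathbf D(R)$ is the derived $\infty$-category, and $\spse_{\geq r+1}$ is the ordinary category of spectral sequences starting at page $r+1$. In Section~\ref{sec:comp} we use this to show that the same obstructions govern the functor induced by $E$ on homotopy categories (Theorem~\ref{T:comp}).

Section~\ref{sec:real} gives applications. For locally finite spectral sequences we determine the rings for which this functor is essentially surjective or full. We then show in Theorem~\ref{T:undec} that realizability is undecidable over $\ZZ[x,y,z]$, already for spectral sequences with four non-zero initial terms. So the obstruction theory cannot in general be replaced by an effective criterion.

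\section{Preliminaries}\label{sec:prelim}

This section fixes notation for the two categories to be compared. All modules are over a commutative ring $R$, unless another ring is named. Bigraded modules are indexed by a filtration degree $p$ and a total degree $n$, so that our bidegree $(p,n)$ is the bidegree $(p,p+n)$ of~\cite{LW22}. They form a category $\bgmod$.

\subsection{Spectral sequences}

An \emph{$r$-bigraded complex} is a bigraded module with a differential of bidegree $(-r,1)$. These form a category $\bc r$.

\begin{defi}
A \emph{spectral sequence} $A$ consists of $r$-bigraded complexes $(A_r,d_r)$ and isomorphisms $H(A_r)\cong A_{r+1}$, for $r\geq0$. Morphisms are families of chain maps respecting these isomorphisms. We write $\spse$ for the resulting category, and $\spse_{\geq s}$ for the version with pages $r\geq s$ only.
\end{defi}

A morphism is determined by its page $0$, and is invertible if that page is. It is an \emph{$E_r$-quasi-isomorphism} if it is a quasi-isomorphism on page $r$, and $\Ee_r$ denotes the class of these. Direct sums exist and are computed pagewise. We put $A\sh k_r^{p,n}=A_r^{p-k,n}$.

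As usual, there are bigraded submodules
\[
0=B_0\subseteq B_1\subseteq\cdots\subseteq Z_1\subseteq Z_0=A_0
\]
with $A_r=Z_r/B_r$. The class of $x\in Z_r$ in $A_r$ is written $[x]_r$.

A morphism is a \emph{surjection}, and a sequence is \emph{short exact}, if this holds on every page. By~\cite[Lemma 3.2.2]{LW22}, a surjection has a kernel in $\spse$, computed pagewise.

\subsection{Filtered complexes}

Let $\fcpx$ be the category of unbounded cochain complexes $X$ with an increasing filtration by subcomplexes $F_pX$, $p\in\ZZ$. Put
\[
C_r^{p,n}(X)=F_pX^n\cap d^{-1}(F_{p-r}X^{n+1}).
\]
The spectral sequence $EX$ has page $0$ equal to $\gr X$. In it, $Z_r^{p,n}$ is the image of $C_r^{p,n}(X)$, and $B_r^{p,n}$ is the image of $dC_{r-1}^{p+r-1,n-1}(X)$ for $r\geq1$. For $x\in C_r^{p,n}(X)$ we have $d_r[\overline x]_r=[\overline{dx}]_r$, where the bars denote classes in $\gr_p$ and $\gr_{p-r}$. A morphism $\varphi$ is an $E_r$-quasi-isomorphism if $E\varphi$ is one. We define $X\sh k$ by $F_p(X\sh k)=F_{p-k}X$, so that $E(X\sh k)=(EX)\sh k$.

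We call $X$ \emph{complete} if $X=\bigcup_pF_pX$ and $F_pX=\lim_kF_pX/F_{p-k}X$ for all $p$. Any $X$ is joined to a complete one by natural maps
\[
X\longleftarrow \bigcup_pF_pX\lra \bigcup_p\lim_kF_pX/F_{p-k}X,
\]
which induce isomorphisms of spectral sequences. Restricting to complete complexes therefore changes neither the essential image of $E$ nor the localization at $\Ee_r$. A morphism of complete filtered complexes is invertible if it is so on $\gr$.

\begin{defi}
A \emph{realization} of a spectral sequence $A$ is a complete filtered complex $X$ together with an isomorphism $EX\cong A$. If one exists, $A$ is \emph{realizable}.
\end{defi}

\section{Spectral sequences as modules}\label{sec:modules}

In this section we recall the discs and the nerve functor of~\cite{LW22, LW24}, and use them to define $\Ext$ groups.

\subsection{Discs and the nerve}

\begin{defi}
For $r\geq0$, the \emph{disc} $\Dd_r(p,n)$ is the spectral sequence whose pages $0,\ldots,r$ are free on $e$ in bidegree $(p,n)$ and $e'$ in bidegree $(p-r,n+1)$, with $d_re=e'$. Its other differentials and later pages are zero. Let $\D$ be the full subcategory of $\spse$ on the discs.
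\end{defi}

Evaluating at $(e,e')$ on page $0$ identifies $\Hom(\Dd_r(p,n),A)$ with
\[
N_r^{p,n}(A)=\{(x,y)\in Z_r^{p,n}\times Z_r^{p-r,n+1}\mid d_r[x]_r=[y]_r\}.
\]
In particular $N_0(A)=A_0$. The first projection of $N_r(A)$ has image $Z_r$, and $(0,y)\in N_r(A)$ if and only if $y\in B_r$.

A \emph{$\D$-module} is an $R$-linear functor from $\D^{\mathrm{op}}$ to $R$-modules. The \emph{nerve} of $A$ is the $\D$-module $NA=\Hom(-,A)$. The functor $N$ preserves direct sums. The next lemma is essentially contained in~\cite{LW22, LW24}.

\begin{lem}\label{L:nerve}
The functor $N$ is fully faithful. A sequence $0\to A\to A'\to A''\to0$ is short exact if and only if its nerve is.
\end{lem}

\begin{proof}
The two projections from $N_r$ to $N_0$ are natural, so are induced by morphisms of $\D$. Hence a map $NA\to NA'$ is determined by its component $f_0:A_0\to A'_0$, and $f_0\times f_0$ sends $N_r(A)$ into $N_r(A')$. Then $f_0$ preserves $Z_r$ and $B_r$, and the induced maps commute with $d_r$. So $f_0$ is page $0$ of a unique morphism, and $N$ is fully faithful.

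If $Nf$ is surjective, then $f$ is a surjection, because $N_r(A)\to A_r$ is onto. Conversely, a surjection is onto on the images of all the differentials, hence on each $B_r$, hence on each $Z_r$. It is therefore onto on $N_r$, which is an extension of $Z_r$ by $B_r$. Finally, $N$ preserves kernels of surjections, and it reflects them by full faithfulness.
\end{proof}

\subsection{Ext groups}

Every spectral sequence receives a surjection from a direct sum of discs. Taking kernels repeatedly gives a resolution $P_\bullet\to A$ by sums of discs. By Lemma~\ref{L:nerve}, $NP_\bullet$ is a projective resolution of $NA$.

\begin{defi}
For spectral sequences $A$ and $B$, we put
\[
\Ext^s(A,B)=\Ext^s_{\D}(NA,NB)=H^s\Hom(P_\bullet,B).
\]
\end{defi}

\begin{lem}\label{L:range}
If $A$ is concentrated in filtration degrees $\leq b$, and $B$ in filtration degrees $>b$, then $\Ext^s(A,B)=0$ for all $s$.
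\end{lem}

\begin{proof}
There is a surjection to $A$ from a sum of discs $\Dd_r(p,n)$ with $p\leq b$, and its kernel is again concentrated in degrees $\leq b$. So $A$ has a resolution by sums of such discs, which have no non-zero maps to $B$.
\end{proof}

\section{Deformations of spectral sequences}\label{sec:def}

In this section we deform the category $\D$, prove the main theorem, and derive the obstruction theory.

\subsection{Deforming the category of discs}

\begin{defi}
The \emph{filtered disc} $\Zz_r(p,n)$ is the complex $Re\to Re'$ in degrees $n$ and $n+1$, with $de=e'$, where $e$ has filtration exactly $p$ and $e'$ has filtration exactly $p-r$. Let $\Z$ be the full subcategory of $\fcpx$ on the filtered discs. A \emph{$\Z$-module} is an $R$-linear functor from $\Z^{\mathrm{op}}$ to $R$-modules.
\end{defi}

These objects appear in~\cite{CELW20}, and $\Zz_r(p,n)$ represents $C_r^{p,n}$. So a filtered complex $X$ gives a $\Z$-module $CX=\Hom(-,X)$ with values $C_r^{p,n}(X)$. Note that $E\Zz_r(p,n)=\Dd_r(p,n)$.

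For $z\in\Z$, the identity of the underlying complex is a morphism $\tau:z\to z\sh{-1}$, natural in $z$. For a $\Z$-module $M$, put $M\sh k(z)=M(z\sh{-k})$. We obtain a natural map $\tau:M\sh1\to M$, and we write $\tau^kM$ for the image of its $k$-th iterate. On $CX$, the map $\tau$ is the inclusion $C_r^{p-1,n}(X)\subseteq C_r^{p,n}(X)$. We call direct sums of representable modules \emph{free}. They are projective, and $\tau$ is injective on them.

\begin{lem}\label{L:key}
For every filtered complex $X$, the functor $E$ induces an isomorphism $CX/\tau CX\cong N(EX)$.
\end{lem}

\begin{proof}
The map $C_r^{p,n}(X)\to N_r^{p,n}(EX)$ is $x\mapsto(\overline x,\overline{dx})$. Its kernel consists of the $x\in F_{p-1}$ with $dx\in F_{p-r-1}$, so it is $C_r^{p-1,n}(X)$.

Given $(a,b)\in N_r^{p,n}(EX)$, choose $x\in C_r^{p,n}(X)$ with $\overline x=a$. Then $b-\overline{dx}\in B_r^{p-r,n+1}$. If $r=0$, this element is zero. If $r\geq1$, it equals $\overline{dx'}$ for some $x'\in C_{r-1}^{p-1,n}(X)\subseteq C_r^{p,n}(X)$, and $x+x'$ maps to $(a,b)$.
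\end{proof}

Taking $X$ in $\Z$, we see that $\D$ is the quotient of $\Z$ by the ideal of multiples of $\tau$. From now on we identify $\D$-modules with the $\Z$-modules killed by $\tau$.

\begin{rmk}
The inclusions $C_{r+1}^{p,n}\subseteq C_r^{p,n}$ and $C_r^{p,n}\subseteq C_{r+1}^{p+1,n}$ come from morphisms $\omega$ and $\sigma$ of $\Z$, which reduce to the generators of $\D$ with the same names in~\cite{LW24}. The relations $\omega\sigma=0$ and $\sigma\omega=0$ of $\D$ are deformed to $\omega\sigma=\tau$ and $\sigma\omega=\tau$.
\end{rmk}

\subsection{Flat deformations}

\begin{defi}
A \emph{flat deformation} of a spectral sequence $A$ is a $\Z$-module $M$ with an isomorphism $M/\tau M\cong NA$, such that $\tau:M\sh1\to M$ is injective and $M\to\lim_kM/\tau^kM$ is an isomorphism. The pairs $(M,A)$, with compatible pairs of morphisms, form a category $\Def$.
\end{defi}

\begin{teo}\label{T:main}
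The functor $X\mapsto(CX,EX)$ is an equivalence from the category of complete filtered complexes to $\Def$. In particular, the groupoid of realizations of $A$ is equivalent to the groupoid of flat deformations of $A$.
\end{teo}

\begin{proof}
Let $X$ be complete. We have
\[
F_{p-k-r}X^n\subseteq C_r^{p-k,n}(X)\subseteq F_{p-k}X^n.
\]
So $C_r^{p,n}(X)$ is open in $F_pX^n$, and its $\tau$-adic topology is the one induced by the filtration. Hence $CX$ is $\tau$-adically complete. By Lemma~\ref{L:key} it is a flat deformation of $EX$.

Now let $M$ be any $\Z$-module on which $\tau$ is injective. Define a filtered complex $\Gamma M$ by
\[
F_p(\Gamma M)^n=M(\Zz_0(p,n)),\qquad \Gamma M=\bigcup_pF_p\Gamma M,
\]
with inclusions given by $\tau$. The differential is induced by the morphism $\Zz_0(p,n+1)\to\Zz_0(p,n)$ sending $e$ to $e'$. If the filtration of $X$ is exhaustive, then $\Gamma CX=X$.

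By Yoneda's lemma, an element $m\in M(z)$ is a map $Cz\to M$. Applying $\Gamma$ gives a morphism $z\to\Gamma M$, that is, an element of $(C\Gamma M)(z)$. This defines a natural map of $\Z$-modules $\eta:M\to C\Gamma M$, which is the identity at the objects $\Zz_0(p,n)$.

Suppose that $M$ is a flat deformation of $A$. Then $\Gamma M$ is complete. By Lemmas~\ref{L:key} and~\ref{L:nerve}, the reduction of $\eta$ modulo $\tau$ is the nerve of a morphism $A\to E\Gamma M$. This morphism is invertible on page $0$, hence invertible. As $\tau$ is injective on both modules, $\eta$ induces isomorphisms on all the quotients $\tau^k/\tau^{k+1}$. As both are complete, $\eta$ is an isomorphism.

Finally, a morphism of $\Def$ is determined by its component on modules, and this component is arbitrary, because $N$ is fully faithful. So $\Gamma$ provides the inverse equivalence.
\end{proof}

\subsection{Obstructions for objects}

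\begin{defi}
A \emph{deformation of order $k$} of $A$ is a $\Z$-module $M$ with an isomorphism $M/\tau M\cong NA$, such that $\tau^{k+1}M=0$ and
\[
\tau^j:NA\sh j\lra\tau^jM/\tau^{j+1}M
\]
is an isomorphism for $0\leq j\leq k$. A \emph{prolongation} of a deformation $M$ of order $k-1$ is a deformation $M'$ of order $k$ with an isomorphism of deformations $M'/\tau^kM'\cong M$.
\end{defi}

The only deformation of order $0$ is $NA$. For a deformation $M$ of order $k$, the elements killed by $\tau$ are exactly those of $\tau^kM$.

\begin{teo}\label{T:obs}
Let $A$ be any spectral sequence.
\begin{enumerate}
\item Realizations of $A$ are equivalent to sequences $(M_k)_{k\geq0}$, where $M_0=NA$ and $M_k$ is a prolongation of $M_{k-1}$.
\item A deformation $M$ of order $k-1$ determines a natural class
\[
o(M)\in\Ext^2(A,A\sh k),
\]
which vanishes if and only if $M$ has a prolongation.
\item If $o(M)=0$, the isomorphism classes of prolongations form a torsor under $\Ext^1(A,A\sh k)$, and each prolongation has automorphism group $\Hom(A,A\sh k)$.
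\end{enumerate}
\end{teo}

\begin{proof}
(1) A flat deformation $M$ gives the sequence $M_k=M/\tau^{k+1}M$, and is its limit. Conversely, given a sequence, put $M=\lim M_k$. For $j>k$ we have exact sequences
\[
0\lra M_{j-k-1}\sh{k+1}\xrightarrow{\ \tau^{k+1}\ }M_j\lra M_k\lra0,
\]
as one sees on the quotients of the $\tau$-adic filtration. The transition maps in $j$ are surjective, so the limit is exact. Thus $\tau$ is injective on $M$ and $M/\tau^{k+1}M=M_k$. Now apply Theorem~\ref{T:main}.

(2) Choose a short exact sequence $0\to\Omega\to\overline P\to A\to0$ with $\overline P$ a sum of discs. Let $P$ be the corresponding free $\Z$-module, so that $P/\tau P=N\overline P$. Lift $P\to NA$ to $\pi:P\to M$. This is surjective, since $\tau$ is nilpotent on $M$. Let $K$ be its kernel. Apply the snake lemma to the action of $\tau$ on $0\to K\to P\to M\to0$. The kernel of $\tau:M\sh1\to M$ is $(\tau^{k-1}M)\sh1\cong NA\sh k$, so we obtain an exact sequence of $\D$-modules
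\begin{equation}\label{E:obs}
0\lra NA\sh k\xrightarrow{\ \iota\ }K/\tau K\lra N\Omega\lra0.
\end{equation}
Here $\iota$ sends the image of $x\in P\sh k$ to the class of $\tau^kx$. Define $o(M)$ to be the class of~\eqref{E:obs} in $\Ext^1(\Omega,A\sh k)\cong\Ext^2(A,A\sh k)$.

A map $M\to\widetilde M$ between deformations of order $k-1$, reducing to $f:A\to\widetilde A$, lifts to the chosen free modules. It therefore induces a map between the sequences~\eqref{E:obs}, and
\begin{equation}\label{E:nat}
f\sh k_*\,o(M)=f^*o(\widetilde M).
\end{equation}
This is the naturality asserted. Taking the identity map shows that $o(M)$ is independent of the choices.

Let $M'$ be a prolongation and $\pi':P\to M'$ a lift of $\pi$. Then $\pi'$ maps $K$ to $\tau^kM'=NA\sh k$, and induces a retraction $\rho$ of $\iota$. Conversely, given a retraction $\rho$, put
\[
K'=\ker\big(K\to K/\tau K\xrightarrow{\rho}NA\sh k\big),\qquad M'=P/K'.
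\]
We have $\tau^{k+1}P\subseteq\tau K\subseteq K'$. Since $\rho\iota=1$, we have $\tau^kM'=K/K'$, and $\tau^k$ maps $NA\sh k$ isomorphically onto it. So $M'$ is a prolongation. These constructions are inverse bijections between retractions of $\iota$ and isomorphism classes of pairs $(M',\pi')$. This proves (2).

(3) If retractions exist, they form a torsor under $\Hom(\Omega,A\sh k)$. For fixed $M'$, the lifts $\pi'$ form a torsor under $\Hom(\overline P,A\sh k)$, and changing $\pi'$ changes $\rho$ through the restriction map
\[
\Hom(\overline P,A\sh k)\lra\Hom(\Omega,A\sh k).
\]
A pair $(M',\pi')$ has no non-trivial automorphism, because $\pi'$ is onto. So the isomorphism classes of prolongations form a torsor under the cokernel of this map, and the automorphism groups are its kernel. These are $\Ext^1(A,A\sh k)$ and $\Hom(A,A\sh k)$.
\end{proof}

\begin{rmk}\label{R:finite}
If $A$ is concentrated in filtration degrees $a\leq p\leq b$, then all these groups vanish for $k>b-a$, by Lemma~\ref{L:range}. The process then has only $b-a$ stages.
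\end{rmk}

\subsection{Direct summands}

The first obstruction involves no choice. We write it as
\[
\kappa(A)=o(NA)\in\Ext^2(A,A\sh1).
\]

\begin{teo}\label{T:summand}
For any spectral sequence $A$, the following are equivalent.
\begin{enumerate}
\item $\kappa(A)=0$.
\item $A$ is a direct summand of a realizable spectral sequence.
\item There is a realizable spectral sequence $B$ with $A\oplus B\cong B$.
\end{enumerate}
\end{teo}

\begin{proof}
The class $\kappa$ vanishes on realizable spectral sequences, by Theorem~\ref{T:obs}. So~\eqref{E:nat} gives
\begin{equation}\label{E:kill}
g\sh1_*\,\kappa(A)=0\quad\text{if $g:A\to A'$ factors through some $EX$.}
\end{equation}
Taking $g=1_A$ shows that (2) implies (1).

Assume (1), and use the notation of the previous proof with $M=NA$ and $k=1$. Write $P=CY$, where $Y$ is a sum of filtered discs, so that $EY=\overline P$. Give the complex $Y$ the new filtration
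\[
F'_pY=\ker\big(F_pY\to\gr_pY\to A_0^{p,*}\big).
\]
This is a filtration by subcomplexes, as $F_{p-1}Y\subseteq F'_pY\subseteq F_pY$. Call the resulting filtered complex $X$. An element $x\in C_r^{p,n}(Y)$ lies in $C_r^{p,n}(X)$ if and only if both $\overline x$ and $\overline{dx}$ map to zero in $A_0$. This says that $CX=K$. By Lemma~\ref{L:key}, the middle term of~\eqref{E:obs} is therefore $N(EX)$. That sequence splits, so $EX\cong A\sh1\oplus\Omega$ by Lemma~\ref{L:nerve}. Hence $A$ is a summand of $E(X\sh{-1})$, which is (2).

Clearly (3) implies (2). If $A\oplus A'\cong EX$, then the sum $B$ of countably many copies of $EX$ is realizable and satisfies $A\oplus B\cong B$.
\end{proof}

\subsection{Obstructions for morphisms}

Let $X$ and $Y$ be complete, and let $f:EX\to EY$ be a morphism. A \emph{lift of order $k$} of $f$ is a map of $\Z$-modules $CX\to CY/\tau^{k+1}CY$ which reduces to $Nf$ modulo $\tau$.

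\begin{teo}\label{T:mor}
The morphisms $\varphi:X\to Y$ with $E\varphi=f$ correspond bijectively to compatible sequences of lifts of all orders. A lift of order $k-1$ determines a class in $\Ext^1(EX,EY\sh k)$, which vanishes if and only if it comes from a lift of order $k$. In that case these lifts form a torsor under $\Hom(EX,EY\sh k)$.
\end{teo}

\begin{proof}
The first statement follows from Theorem~\ref{T:main}. Take a free resolution of $CX$. The map $\tau$ is injective on $CX$ and on each term, so reduction modulo $\tau$ gives a projective resolution of the $\D$-module $N(EX)$. Hence
\[
\Ext^s_{\Z}(CX,NB)\cong\Ext^s(EX,B)
\]
for every spectral sequence $B$. Now apply $\Ext^*_{\Z}(CX,-)$ to
\[
0\lra N(EY)\sh k\lra CY/\tau^{k+1}CY\lra CY/\tau^kCY\lra0.\qedhere
\]
\end{proof}

\section{The homotopy theory of spectral sequences}\label{sec:infty}

In this section we identify the localization of $\spse$ at $\Ee_r$. We write $\Cc[\Ww^{-1}]$ for the $\infty$-categorical localization, passing to a larger universe where necessary. The homotopy categories of $\spse[\Ee_r^{-1}]$ and $\fcpx[\Ee_r^{-1}]$ are denoted by $\Ho_r(\spse)$ and $\Ho_r(\fcpx)$.

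\subsection{Shift}

Regrading by $G^{p,n}\mapsto G^{p+rn,n}$ gives an isomorphism $\spse\cong\spse_{\geq r}$. Let $\Sh^r:\spse\to\spse$ regrade in this way and then copy the module on page $r$ to the earlier pages, with zero differentials. Let $\Tr^r:\spse\to\spse$ discard the pages before $r$ and undo the regrading. For filtered complexes, Deligne's shift and d\'ecalage~\cite{Deligne} are given by
\[
F_p(\Sh^rX)^n=F_{p+rn}X^n,\qquad F_p(\Dec^rX)^n=C_r^{p-rn,n}(X).
\]
We have $E\Sh^r=\Sh^rE$, and both $\Tr^r\Sh^r$ and $\Dec^r\Sh^r$ are identity functors. The next lemma is known from~\cite{CELW20, LW24}; we include a direct proof.

\begin{lem}\label{L:shift}
The shift functors induce equivalences
\[
\spse[\Ee_0^{-1}]\simeq\spse[\Ee_r^{-1}]\quad\text{and}\quad\fcpx[\Ee_0^{-1}]\simeq\fcpx[\Ee_r^{-1}],
\]
with inverses induced by $\Tr^r$ and $\Dec^r$.
\end{lem}

\begin{proof}
Make $N_r(A)$ an $r$-bigraded complex by $(x,y)\mapsto(y,0)$. Then $\varepsilon(x,y)=[x]_r$ is a surjective chain map $N_r(A)\to A_r$. Its kernel consists of all pairs of elements of $B_r$, and is acyclic. So $\varepsilon$ is a quasi-isomorphism.

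Let $A'$ have the module $N_r(A)$ on pages $0,\ldots,r$, with this differential on page $r$ and zero before, and let its later pages be those of $A$. There are natural $E_r$-quasi-isomorphisms
\[
A\longleftarrow A'\lra\Sh^r\Tr^rA,
\]
given on a page $i\leq r$ by $(x,y)\mapsto[x]_i$ and by $\varepsilon$ respectively. This proves the first equivalence.

By Lemma~\ref{L:key}, the natural map $\Sh^r\Dec^rX\to X$ induces $\varepsilon$ on page $r$. So it lies in $\Ee_r$, and $\Dec^r$ takes $\Ee_r$ to $\Ee_0$. This proves the second.
\end{proof}

\subsection{The $\infty$-category of spectral sequences}

For a category $\Cc$ with weak equivalences $\Ww$, the \emph{classification diagram}~\cite{Rezk} is a simplicial space. Its $k$-th term is the nerve of the category $w\Cc^{[k]}$ of functors $[k]\to\Cc$ and objectwise weak equivalences. We use two facts about it.
\begin{enumerate}
\item[(a)] The complete Segal space generated by the classification diagram is $\Cc[\Ww^{-1}]$, naturally in $(\Cc,\Ww)$~\cite{MG}.
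\item[(b)] The classification diagram is levelwise equivalent to a complete Segal space if $\Ww$ is the class of isomorphisms~\cite{Rezk}, or the class of weak equivalences of a model structure~\cite[Section 6]{Bergner}.
\end{enumerate}

Let $\mathbf D_r$ be the localization of $\bc r$ at the quasi-isomorphisms. An $r$-bigraded complex is a family of cochain complexes indexed by the value of $p+rn$, so $\mathbf D_r\simeq\mathbf D(R)^{\ZZ}$. Homology gives a functor $\mathbf D_r\to\bgmod$, and the initial page gives a functor $\spse_{\geq r+1}\to\bgmod$.

\begin{teo}\label{T:infty}
For every $r\geq0$, the functor $A\mapsto(A_r,(A_i)_{i>r})$ induces an equivalence of $\infty$-categories
\[
\spse[\Ee_r^{-1}]\xrightarrow{\ \simeq\ }\mathbf D_r\times_{\bgmod}\spse_{\geq r+1}.
\]
\end{teo}

\begin{proof}
Up to regrading, the functor factors through $\Tr^r$. By Lemma~\ref{L:shift} we may assume that $r=0$.

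Let $\Cc$ be the category of triples consisting of a bigraded module $G$, an object $B$ of $\spse_{\geq1}$, and an isomorphism $G\cong B_1$. It is equivalent to $\spse_{\geq1}$, and the projection $\Cc\to\bgmod$ is an isofibration. By definition, $\spse$ is the strict pullback $\bc0\times_{\bgmod}\Cc$. Take the quasi-isomorphisms as weak equivalences in $\bc0$, and the isomorphisms in $\Cc$ and $\bgmod$. A morphism of $\spse$ lies in $\Ee_0$ exactly when both its components are weak equivalences. Hence
\[
w\spse^{[k]}=w(\bc0)^{[k]}\times_{w\bgmod^{[k]}}w\Cc^{[k]}.
\]
The functor $w\Cc^{[k]}\to w\bgmod^{[k]}$ is an isofibration of groupoids, so its nerve is a Kan fibration. Thus the classification diagram of $\spse$ is the levelwise homotopy pullback of the other three.

Those three are complete Segal by (b), using the projective model structure on $\bc0$~\cite[Section 2.3]{Hovey}. Complete Segal spaces are closed under homotopy limits. So all four diagrams are complete Segal, and (a) gives the result.
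\end{proof}

\begin{cor}\label{C:map}
The mapping space from $A$ to $B$ in $\spse[\Ee_r^{-1}]$ is a union of components of the mapping space from $A_r$ to $B_r$ in $\mathbf D_r$. It consists of the maps whose effect $A_{r+1}\to B_{r+1}$ on homology extends to a morphism of $\spse_{\geq r+1}$. If $R$ is semisimple, then $\Ho_r(\spse)\simeq\spse_{\geq r+1}$.
\end{cor}

\begin{proof}
Mapping spaces in a pullback are pullbacks, and $\spse_{\geq r+1}\to\bgmod$ is faithful. Over a semisimple ring, homology is an equivalence from the homotopy category of $\mathbf D_r$ to $\bgmod$.
\end{proof}

\section{Comparisons with filtered complexes}\label{sec:comp}

We now show that the obstructions of Section~\ref{sec:def} also govern the functor $E:\Ho_r(\fcpx)\to\Ho_r(\spse)$.

\subsection{Cofibrant spectral sequences}

We call $A$ \emph{cofibrant} if each complex $A_0^{p,*}$ is cofibrant in the projective model structure. Such a complex consists of projective modules, and its Hom complex functor preserves quasi-isomorphisms. Every $B$ receives an $E_0$-quasi-isomorphism from a cofibrant spectral sequence: replace page $0$ and keep the later pages. If $A$ is cofibrant, Corollary~\ref{C:map} shows that the morphisms $A\to B$ in $\Ho_0(\spse)$ are the morphisms of spectral sequences modulo chain homotopy on page $0$.

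For a bigraded module $G$, let $\Tot G$ be the exhaustively filtered graded module with $F_p(\Tot G)^n=\prod_{q\leq p}G^{q,n}$. If $Y$ is complete, a filtered map $\Tot G\to Y\sh k$ is the same as a family of maps $G^{q,*}\to F_{q-k}Y$. Let $H_k$ be the graded module of such maps, of all degrees. If $G$ is bidegreewise projective, then
\begin{equation}\label{E:hom}
H_0=\lim_kH_0/H_k,\qquad H_k/H_{k+1}=\Hom^\bullet(G,\gr Y\sh k).
\end{equation}
Here $\Hom^\bullet$ denotes maps preserving $p$, graded by total degree. In particular, a complete $X$ with $\gr X$ projective is isomorphic to $\Tot\gr X$ as a filtered graded module.

The first lemma is a standard argument of homological perturbation theory.

\begin{lem}\label{L:transfer}
Let $Y$ be complete, let $A$ be cofibrant, and let $f:A\to EY$ be an $E_0$-quasi-isomorphism. Then there are a realization $\theta:EX\cong A$ and a morphism $\varphi:X\to Y$ with $E\varphi=f\theta$.
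\end{lem}

\begin{proof}
Put $G=A_0$ and $X=\Tot G$. Start with the differential $D=d_0$ on $X$, and with any filtered map $\varphi:X\to Y$ lifting $f_0$. Suppose that $D^2$ and $d\varphi-\varphi D$ lower filtration by $k\geq1$, as is the case initially for $k=1$. Let
\[
a\in\Hom^2(G,G\sh k),\qquad b\in\Hom^1(G,\gr Y\sh k)
\]
be their leading terms, and write $\partial$ for the differential of these Hom complexes. The identities
\[
DD^2=D^2D,\qquad d(d\varphi-\varphi D)+(d\varphi-\varphi D)D=-\varphi D^2
\]
give $\partial a=0$ and $\partial b=-f_0a$.

Composition with $f_0$ is a quasi-isomorphism between the two Hom complexes. So $a=-\partial u$ for some $u$, and $b-f_0u$ is a cocycle. After changing $u$ by a cocycle, we have $b-f_0u=-\partial v$ for some $v$. Replace $D$ by $D+u$, and add to $\varphi$ a lift of $v$. Then $D^2$ and $d\varphi-\varphi D$ lower filtration by $k+1$.

By~\eqref{E:hom} this process converges, to a differential on $X$ and a chain map $\varphi$ with $\gr X=A_0$ and $\gr\varphi=f_0$. Take $\theta_0$ to be the identity and $\theta_i=f_i^{-1}E_i(\varphi)$ for $i\geq1$.
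\end{proof}

In particular, every object of $\Ho_0(\fcpx)$ is isomorphic to a complete complex with cofibrant spectral sequence.

\begin{lem}\label{L:ho}
If $X$ and $Y$ are complete and $EX$ is cofibrant, then every morphism $X\to Y$ of $\Ho_0(\fcpx)$ is represented by a morphism of $\fcpx$.
\end{lem}

\begin{proof}
Let $h(Y)$ be the set of morphisms $X\to Y$ modulo filtered chain homotopy. It is the zeroth cohomology of the complex $H_0$ of~\eqref{E:hom}, for $G=\gr X$. An $E_0$-quasi-isomorphism of complete complexes $Y\to Y'$ induces quasi-isomorphisms on each $H_k/H_{k+1}$, hence on $H_0$. So $h$ defines a functor on $\Ho_0(\fcpx)$.

Homotopic maps agree in $\Ho_0(\fcpx)$, by the path object of~\cite[Section 6.1]{LW22}. We therefore have a natural map $h\to\Ho_0(\fcpx)(X,-)$ preserving the identity of $X$. By Yoneda's lemma it has a section, so it is onto.
\end{proof}

\subsection{The spectral sequence functor on homotopy categories}

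By a \emph{homotopy realization} of $A$ in $\Ho_r$ we mean a filtered complex $X$ with an isomorphism $EX\cong A$ in $\Ho_r(\spse)$. Two are \emph{equivalent} if there is a compatible isomorphism between them in $\Ho_r(\fcpx)$. The equivalence classes are the components of the homotopy fibre of $E$ over $A$.

\begin{teo}\label{T:comp}
Let $r\geq0$, let $A$ be a spectral sequence, and let $A^c$ be a cofibrant replacement of $\Tr^rA$.
\begin{enumerate}
\item Equivalence classes of homotopy realizations of $A$ in $\Ho_r$ correspond bijectively to isomorphism classes of flat deformations of $A^c$. They are thus described by Theorem~\ref{T:obs}.
\item $A$ is a retract in $\Ho_r(\spse)$ of some $EX$ if and only if $\kappa(A^c)=0$.
\item Let $X$ and $Y$ be complete, with $EX$ cofibrant. The class of $f:EX\to EY$ in $\Ho_0(\spse)$ comes from $\Ho_0(\fcpx)$ if and only if $f=E\varphi$ for some $\varphi:X\to Y$. This is governed by Theorem~\ref{T:mor}.
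\end{enumerate}
\end{teo}

By Lemmas~\ref{L:shift} and~\ref{L:transfer}, part (3) covers all morphisms between objects in the image of $E$, for every $r$.

\begin{proof}
We begin with (3). Suppose that the class of $f$ comes from $\Ho_0(\fcpx)$. By Lemma~\ref{L:ho}, there is $\varphi':X\to Y$ with $f_0-\gr\varphi'=d_0h+hd_0$ for some $h$. By~\eqref{E:hom}, $h$ lifts to a filtered map $\widetilde h$. Then $\varphi=\varphi'+d\widetilde h+\widetilde hd$ induces $f_0$, so $E\varphi=f$. The converse is clear.

For (1) and (2), Lemma~\ref{L:shift} lets us assume that $r=0$ and $A=A^c$.

(1) A realization of $A$ is a homotopy realization. Conversely, given a homotopy realization $Y$, which we may take complete, the isomorphism $A\cong EY$ is represented by an $E_0$-quasi-isomorphism. Lemma~\ref{L:transfer} then gives an equivalent homotopy realization which is a realization. Suppose that two realizations $(X,\theta)$ and $(X',\theta')$ are equivalent. By (3), we have $\theta'^{-1}\theta=E\varphi$ for some $\varphi:X\to X'$. This $\varphi$ is invertible on $\gr$, so is an isomorphism of realizations. Now apply Theorem~\ref{T:main}.

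(2) If $\kappa(A)=0$, apply Theorem~\ref{T:summand}. Conversely, let $A$ be a retract of $EX$ in $\Ho_0(\spse)$. We may take $EX$ cofibrant. Then $1_A=g+g'$, where $g$ factors through $EX$ and $g'$ is null-homotopic on page $0$. So $g'$ factors through the spectral sequence whose page $0$ is the cone of the identity of $A_0$ and whose later pages are zero. This is the spectral sequence of its own page $0$, filtered by $p$. By~\eqref{E:kill}, both $g$ and $g'$ annihilate $\kappa(A)$, so $\kappa(A)=0$.
\end{proof}

\begin{rmk}
The complex $X$ of Lemma~\ref{L:transfer} is the total complex of a multicomplex, whose structure maps are, up to the usual signs, the components of $D$. So for $r=0$, and then for all $r$ since $\Sh^r$ preserves such complexes, multicomplexes and filtered complexes have the same essential image in $\Ho_r(\spse)$.
\end{rmk}

\section{Realizability}\label{sec:real}

In this section we exhibit non-zero obstructions, determine when the obstruction groups vanish for general reasons, and prove the undecidability theorem.

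\subsection{A family of examples}

Fix a module $L$ and an exact sequence of modules
\[
\xi:\quad0\lra W\lra S\lra Q\lra V\lra0,
\]
with class $[\xi]\in\Ext_R^2(V,W)$.

\begin{defi}
Let $A(\xi,L)$ be the spectral sequence whose pages $0$ and $1$ consist of $W$, $L$, $Q$ and $S$, in bidegrees $(0,1)$, $(1,1)$, $(2,1)$ and $(3,0)$ respectively. The differential $d_1$ is the map $S\to Q$. The differential $d_3$ is the identity from $\ker d_1=W$ to the copy of $W$ in bidegree $(0,1)$. All other differentials are zero.
\end{defi}

The following is a form of Grothendieck's criterion for blended extensions~\cite[Expos\'e IX, 9.3]{SGA7}.

\begin{lem}\label{L:blend}
The following are equivalent.
\begin{enumerate}
\item There are modules $W\subseteq T_1\subseteq T$, with $T_1/W\cong L$ and $T/T_1\cong Q$, and a map $\partial:S\to T$ which is the identity on $W$ and lifts $S\to Q$.
\item $[\xi]$ is a Yoneda product $\beta\alpha$ with $\alpha\in\Ext^1_R(V,L)$ and $\beta\in\Ext_R^1(L,W)$.
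\end{enumerate}
\end{lem}

\begin{proof}
Put $J=S/W\subseteq Q$. Let $s\in\Ext_R^1(J,W)$ and $q\in\Ext_R^1(V,J)$ be the classes of $S$ and $Q$, so that $[\xi]=sq$.

Assume (1). Then $\partial$ is injective and $T_1\cap\partial S=W$. So $T_1+\partial S$ is an extension of $L\oplus J$ by $W$, with class of the form $(\beta,s)$. Also $T/W$ is an extension of $V$ by $L\oplus J$, with class of the form $(\alpha,q)$. The class $(\beta,s)$ is the restriction of the class of $T$ in $\Ext^1_R(T/W,W)$. By the long exact sequence for $\Ext_R(-,W)$, we get $\beta\alpha+sq=0$. Changing the sign of $\alpha$ gives (2).

Conversely, suppose that $\beta\alpha+sq=0$. Let $G$ be an extension of $V$ by $L\oplus J$ with class $(\alpha,q)$. By the same long exact sequence, $(\beta,s)$ is the restriction of an extension $T$ of $G$ by $W$. Let $T_1$ be the preimage of $L$. Then $T/T_1=G/L\cong Q$ as extensions of $V$ by $J$. The preimage of $J$ is isomorphic to $S$ as an extension, and this gives $\partial$.
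\end{proof}

\begin{prop}\label{P:four}
For $A=A(\xi,L)$, the following are equivalent.
\begin{enumerate}
\item $A$ is realizable.
\item $A$ has a homotopy realization in $\Ho_0$.
\item There is a filtered complex $X$ with $EX\cong A$ in $\spse_{\geq1}$.
\item $[\xi]=\beta\alpha$ for some $\alpha\in\Ext^1_R(V,L)$ and $\beta\in\Ext_R^1(L,W)$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3).

Assume (3), and put $T_j=H^1(F_jX/F_{-1}X)$ for $j=0,1,2$. For these $j$, the complex $\gr_jX$ has cohomology only in degree $1$. So $W=T_0\subseteq T_1\subseteq T_2$, with successive quotients $L$ and $Q$. The connecting map $\partial:S=H^0(\gr_3X)\to T_2$ lifts $d_1$. An element $w\in\ker d_1$ survives to page $3$, so is represented by some $x\in F_3X$ with $dx\in F_0X$. Then $\partial w$ is the class of $dx$ in $T_0$, which is $d_3w=w$. Lemma~\ref{L:blend} gives (4).

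Assume (4), and take $\partial:S\to T$ as in Lemma~\ref{L:blend}. Regard it as a complex in degrees $0$ and $1$. Place $S$ in filtration exactly $3$, and filter $T$ by $F_{-1}=0$, $F_0=W$, $F_1=T_1$, $F_2=T$. This is a realization of $A$.
\end{proof}

\begin{example}\label{Ex:kappa}
With $J=S/W$ as above, $A(\xi,L)$ is a direct summand of $A(\xi,L\oplus J)$, which is realizable because $[\xi]=sq$. Hence $\kappa(A(\xi,L))=0$ always, and any failure of realizability is due to a higher obstruction.

The first obstruction can also be non-zero. Let $A'$ have on page $0$ the module $W$ in bidegree $(0,1)$ and the complex $S\to Q$ in bidegrees $(1,0)$ and $(1,1)$, and let $d_1$ be the identity of $W$. A realization of $A'$ is exactly a map $\partial:S\to T$ as in Lemma~\ref{L:blend} with $L=0$. By Remark~\ref{R:finite}, the only obstruction is $\kappa(A')$. So $\kappa(A')=0$ if and only if $[\xi]=0$.
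\end{example}

\subsection{Locally finite spectral sequences}

\begin{defi}
A spectral sequence $A$ is \emph{locally finite} if each bidegree is the source or target of only finitely many non-zero differentials. Its \emph{layers} are the modules $I_r^{p,n}=A_r^{p,n}/\ker d_r$, and the eventual values $I_\infty^{p,n}$ of the modules $A_r^{p,n}$.
\end{defi}

For example, first quadrant spectral sequences are locally finite.

\begin{prop}\label{P:dim}
Let $A$ and $B$ be locally finite, and suppose that the layers of $A$ have projective dimension at most $m$. Then $\Ext^s(A,B)=0$ for $s>m$.
\end{prop}

\begin{proof}
Let $\Dd_\infty(p,n)$ be $R$ in bidegree $(p,n)$ on every page. It represents $\bigcap_rZ_r^{p,n}$. Let $\omega:\Dd_r(p,n)\to\Dd_{r+1}(p,n)$ be given by $e\mapsto e$ and $e'\mapsto0$. Inspecting each page gives a short exact sequence
\[
0\lra\bigoplus_{r}\Dd_r(p,n)\xrightarrow{\ 1-\omega\ }\bigoplus_{r}\Dd_r(p,n)\lra\Dd_\infty(p,n)\lra0.
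\]
So $\Ext^s(\Dd_\infty(p,n),B)$ is zero for $s\geq2$, and is $\lim^1_rN_r^{p,n}(B)$ for $s=1$. The image of $N_{r+j}^{p,n}(B)$ in $N_r^{p,n}(B)$ is $Z_{r+j}^{p,n}\times0$ for $j\geq1$, which is eventually constant. Hence the $\lim^1$ term vanishes too.

For $0\leq r\leq\infty$, choose surjections $G_r^{p,n}\to I_r^{p,n}(A)$ from projective modules, taking the identity whenever the layer is projective. They lift to $\Hom(\Dd_r(p,n),A)$, and so define a morphism
\[
P=\bigoplus_{r,p,n}G_r^{p,n}\otimes\Dd_r(p,n)\lra A.
\]
Here $P$ is locally finite with layers $G_r^{p,n}$, and $\Ext^s(P,B)=0$ for $s\geq1$. Each term of a locally finite spectral sequence has a natural finite filtration whose quotients are layers. So $P\to A$ is a surjection, and it is an isomorphism if $m=0$.

Let $m\geq1$, and let $\Omega$ be the kernel, which is locally finite. In the sequence $0\to\Omega\to P\to A\to0$, both the pages and their homology form short exact sequences. Hence so do the cycles, and therefore the layers. Thus the layers of $\Omega$ have projective dimension at most $m-1$, and we conclude by induction.
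\end{proof}

\begin{cor}
Let $r\geq0$, and restrict $E:\Ho_r(\fcpx)\to\Ho_r(\spse)$ to the objects with locally finite spectral sequence, on both sides. This functor is essentially surjective if and only if $R$ is hereditary. It is full if and only if $R$ is semisimple. It is faithful only if $R=0$.
\end{cor}

\begin{proof}
By Lemma~\ref{L:shift}, we may assume that $r=0$. If $R$ is hereditary, the obstruction groups of Theorem~\ref{T:obs} vanish by Proposition~\ref{P:dim}. If not, there is $\xi$ with $[\xi]\neq0$, and $A(\xi,0)$ has no homotopy realization by Proposition~\ref{P:four}.

If $R$ is semisimple, all spectral sequences are cofibrant and the obstruction groups of Theorem~\ref{T:mor} vanish, so the functor is full. If not, take a non-split extension $0\to W\to T\to V\to0$. Place $T$ and $W\oplus V$ in degree $0$, with $F_{-1}=0$, $F_0=W$ and $F_1$ the whole module. They have the same spectral sequence. The functors $H^0(F_j/F_{-1})$ are defined on $\Ho_0(\fcpx)$, so a morphism inducing the identity of this spectral sequence would split the extension.

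Finally, place $R$ in bidegree $(0,0)$. The identity of the underlying module is a morphism $R\sh1\to R$, which induces zero on spectral sequences and the identity of $R$ on $H^0(F_1/F_{-1})$.
\end{proof}

\subsection{Undecidability}

In the next statement, modules and maps are given by finite presentations.

\begin{teo}\label{T:undec}
Let $R=\ZZ[x,y,z]$. There is no algorithm which, given $\xi$ and $L$ consisting of finitely generated modules, decides whether $A(\xi,L)$ is realizable. The same holds for realizability up to homotopy in $\Ho_0$, and for realizability from page $1$ onwards.
\end{teo}

\begin{proof}
By Matiyasevich's theorem~\cite{Mat}, no algorithm decides whether a polynomial with integer coefficients has an integer zero. From such a polynomial we construct $\xi$ and $L$, so that condition (4) of Proposition~\ref{P:four} holds exactly when there is a zero.

\emph{Step 1: a bilinear equation.} Introducing variables for products, we replace the polynomial by an equivalent system
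\[
u_0=1,\qquad q_j(u,u)=0,
\]
where $u\in U=\ZZ^{m+1}$ and the $q_j$ are finitely many bilinear forms. Consider the following system in $a,b\in U$:
\[
a_0b_0=1,\qquad a_ib_0-a_0b_i=0,\qquad q_j(b,a)=0.
\]
The first two sets of equations say that $a=b$ and $a_0=\pm1$. So the two systems are solvable together. Write the second as $\mu(b,a)=c$, where $\mu:U\times U\to H$ is bilinear, $H$ is free abelian of finite rank, and $c\in H$.

\emph{Step 2: a factorization problem.} Let $\Lambda$ be the ring of lower triangular matrices
\[
\begin{pmatrix}\ZZ&0&0\\U&\ZZ&0\\H&U&\ZZ\end{pmatrix},
\]
in which the two copies of $U$ are multiplied by $\mu$. Let $e_i$ be the diagonal idempotents and put $M_i=e_i\Lambda$. Then $\Hom_\Lambda(M_i,M_j)=e_j\Lambda e_i$, with composition given by multiplication. So the equation is solvable if and only if $c:M_1\to M_3$ factors through $M_2$.

\emph{Step 3: passage to $R$-modules.} We use a standard matrix construction from the theory of wild algebras. Let $\lambda_1,\ldots,\lambda_g$ be a $\ZZ$-basis of $\Lambda$. For a right $\Lambda$-module $M$, put $G=M^{g+2}$, and write $v^{(i)}$ for $v\in M$ placed in the $i$-th summand. Define operators on $G$ by
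\[
s(v^{(i)})=v^{(i+1)},\qquad t(v^{(i)})=v^{(i-1)}+(v\lambda_{i-2})^{(i-2)},
\]
omitting terms with upper index outside $\{1,\ldots,g+2\}$. The kernel of $t$ is the first summand. An additive map $G\to G'$ commuting with $s$ and $t$ therefore preserves the first summand, and then acts by the same map $M\to M'$ on every summand. Commutation with $t$ says that this map is $\Lambda$-linear. So such maps are the same as $\Lambda$-linear maps $M\to M'$.

Let $\Phi M=G\oplus G$, where $x$, $y$ and $z$ send $(v,w)$ to $(0,v)$, $(0,sv)$ and $(0,tv)$. This defines a functor to $R$-modules killed by $(x,y,z)^2$. An $R$-linear map $\Phi M\to\Phi M'$ preserves the second summand, which is the image of $x$. Commutation with $x$ makes its two diagonal entries equal, and commutation with $y$ and $z$ makes them commute with $s$ and $t$. Taking the diagonal entry gives a retraction
\[
\Hom_R(\Phi M,\Phi M')\lra\Hom_\Lambda(M,M')
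\]
compatible with composition. Put $V_i=\Phi M_i$. Then $c$ factors through $M_2$ if and only if $\Phi c:V_1\to V_3$ factors through $V_2$.

\emph{Step 4: dimension shifting.} Choose exact sequences
\[
0\to L\to P\to V_2\to0,\qquad 0\to W\to P_1\to P_0\to V_3\to0,
\]
with $P$, $P_0$ and $P_1$ free of finite rank. Let $\theta\in\Ext_R^1(V_2,L)$ and $\zeta\in\Ext^2_R(V_3,W)$ be their classes. Let $\xi$ be the pullback of the second sequence along $\Phi c$, so that $V=V_1$ and $[\xi]=\zeta\,\Phi c$.

Each $V_i$ is killed by the regular sequence $x^2,y^2,z^2$, so $\Ext^j_R(V_i,R)=0$ for $j\leq2$. The long exact sequences then give bijections
\begin{align*}
\Hom_R(V_1,V_2)&\lra\Ext^1_R(V_1,L),& a&\mapsto\theta a,\\
\Ext^1_R(L,W)&\lra\Ext^2_R(V_2,W),& \beta&\mapsto\beta\theta,\\
\Hom_R(V_i,V_3)&\lra\Ext^2_R(V_i,W),& b&\mapsto\zeta b\qquad(i=1,2).
\end{align*}
If $\alpha=\theta a$ and $\beta\theta=\zeta b$, then $\beta\alpha=\zeta ba$. Hence $[\xi]$ is a product $\beta\alpha$ if and only if $\Phi c$ factors through $V_2$.

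All these constructions are effective, since syzygies over $\ZZ[x,y,z]$ can be computed by Gr\"obner bases~\cite[Chapter 4]{AL}. Proposition~\ref{P:four} completes the proof.
\end{proof}

\begin{rmk}
By Example~\ref{Ex:kappa}, every spectral sequence in Theorem~\ref{T:undec} is a direct summand of a realizable one. The undecidability therefore lies entirely in the higher obstructions of Theorem~\ref{T:obs} and their dependence on earlier choices.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AL} W.~W.~Adams and P.~Loustaunau, \emph{An introduction to Gr\"obner bases}, Graduate Studies in Mathematics 3, Amer. Math. Soc., 1994.

\bibitem{ADS} M.~Auslander, S.~Ding and \O.~Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra 156 (1993), 273--317.

\bibitem{Ben} B.~Bendiffalah, \emph{Sur la non-universalit\'e des couples exacts}, C. R. Acad. Sci. Paris, Ser. I 346 (2008), 257--260.

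\bibitem{BKS} D.~Benson, H.~Krause and S.~Schwede, \emph{Realizability of modules over Tate cohomology}, Trans. Amer. Math. Soc. 356 (2004), 3621--3668.

\bibitem{Bergner} J.~E.~Bergner, \emph{Complete Segal spaces arising from simplicial categories}, Trans. Amer. Math. Soc. 361 (2009), 525--546.

\bibitem{CV} S.~Castelo-Mourelle and R.~Vandervorst, \emph{Representations of spectral systems over linear orders}, arXiv:2611.37892.

\bibitem{CELW20} J.~Cirici, D.~Egas Santander, M.~Livernet and S.~Whitehouse, \emph{Model category structures and spectral sequences}, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020), 2815--2848.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. Inst. Hautes \'Etudes Sci. 40 (1971), 5--57.

\bibitem{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}, Lecture Notes in Mathematics 288, Springer, 1972.

\bibitem{Hovey} M.~Hovey, \emph{Model categories}, Mathematical Surveys and Monographs 63, Amer. Math. Soc., 1999.

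\bibitem{Illusie} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Mathematics 239, Springer, 1971.

\bibitem{LW22} M.~Livernet and S.~Whitehouse, \emph{Homotopy theory of spectral sequences}, arXiv:2207.02156.

\bibitem{LW24} M.~Livernet and S.~Whitehouse, \emph{Spectral sequences via linear presheaves}, arXiv:2406.02777.

\bibitem{Mat} Yu.~V.~Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{MG} A.~Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. 19 (2019), 3217--3260.

\bibitem{Rezk} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001), 973--1007.

\end{thebibliography}

\end{document}
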